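\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bX}{{\bf X}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Three-Point Functions of Conserved Current Multiplets\\[2mm]
in $\cN$-Extended Superconformal Theory}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the three-point functions of conserved current multiplets of
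arbitrary spin in four dimensions, for any number $\cN\geq1$ of
supersymmetries. They vanish unless a U(1) selection rule is obeyed, and
otherwise free-field triangle diagrams form a basis. For supercurrents
$J_{\alpha(m)\ad(n)}$ the number of structures is
$\cN+1+\min_{i\neq j}(m_i+n_i,\,m_i+m_j,\,n_i+n_j)$, and a single determinant
formula in Minkowski superspace generates all of them. For $\cN=1$ this proves
and extends a conjecture of Buchbinder, Hutomo and Stone. The proof rests on an
injective reduction from $\cN$ to $\cN-1$ supersymmetries.
\end{abstract}

\section{Introduction}

Three-point functions of conserved currents encode the anomalies of a conformal
field theory and the cubic couplings of the massless fields in its anti-de
Sitter dual. Symmetry fixes them up to finitely many constants. The basic
kinematical problem is to count these constants and to exhibit the structures
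they multiply.

For the lowest spins in four dimensions this was done by Osborn and Petkou
\cite{OP} without supersymmetry and by Osborn \cite{Osborn} for $\cN=1$.
Using the building blocks of Park \cite{Park}, Kuzenko and Theisen \cite{KT}
solved the problem for the $\cN=2$ supercurrent $\cJ$ and flavour current
multiplets $\cL^{IJ}$. They found two structures in
$\langle\cJ\cJ\cJ\rangle$, one in each of $\langle\cL\cL\cL\rangle$ and
$\langle\cL\cL\cJ\rangle$, and none in $\langle\cJ\cJ\cL\rangle$. The
correlators of two $\cN=2$ supercurrents with a third multiplet were studied in
\cite{LRS}.

Higher spins were considered without supersymmetry in
\cite{CPPR,Stanev,Zhib,BS}. Heslop and Puerta Ramisa \cite{HP} then obtained a
basis and a counting formula for all non-supersymmetric currents with equal
total numbers of dotted and undotted indices. They work in the analytic
superspace of SU$(m,m|2n)$, so their results also describe $\cN=2$ and $\cN=4$
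multiplets. Odd $\cN$ lies outside that framework. For $\cN=1$, special
families of correlators of the higher-spin supercurrents of \cite{HST} were
found in \cite{BHK1,BHK2,BHT}, and a supertwistor formalism has been set up in
\cite{Dhruva}. On the basis of computer calculations, Buchbinder, Hutomo and
Stone \cite{BHS} conjectured that three $\cN=1$ supercurrents
$J_{\alpha(s_i)\ad(s_i)}$ admit exactly $2\min(s_i)+2$ structures.

In this paper we solve the problem for every $\cN\geq1$ and all conserved
current multiplets, of any Lorentz type and $R$-symmetry representation. Chiral
multiplets of twist two are included as well. In sect.~2 we describe the
multiplets by oscillators and construct the triangle structures. In sect.~3 we
state the classification, give a closed superspace formula for the
supercurrents, and work out examples. The classification is proved in sect.~4
by removing one supersymmetry at a time. App.~A treats the starting point
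$\cN=0$, and App.~B completes the proof of the superspace formula.

For $\cN=0$, and for current multiplets with $\cN=2,4$, the counting is in
substance that of \cite{HP}, and we claim no priority for it. What is new is
the classification for general $\cN$, in particular for $\cN=1$ and $\cN=3$,
together with the reduction argument and the superspace formula. The idea that
free fields supply all structures goes back to \cite{Stanev,Zhib}. Oscillator
three-point vertices are familiar from $\cN=4$ super Yang--Mills theory
\cite{ADGN,JKPS}, and Gaussian generating functions from higher-spin theory
\cite{GPY,DS,GV}. For protected $\cN=4$ multiplets our selection rule is the
U(1)$_Y$ rule of \cite{HH}.

\section{Oscillator building blocks}

\subsection{Oscillators at three points}

We work with the complexified superconformal algebra
${\rm sl}(4|\cN)\subset{\rm gl}(4|\cN)$. Write twistor space as
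${\mathbb C}^2\ot{\mathbb C}^2$. The first factor has vectors $\ell$ and a skew
form $\langle\,,\rangle$, and the second has an index $\alpha$. Introduce
oscillators, linear in $\ell$, of two `colours' $c=1,2$:
\be
[W^\alpha_c(\ell),Z^d_\beta(\ell')]=\langle\ell,\ell'\rangle\,
\delta^\alpha_\beta\,\delta^d_c~,\qquad
\{\bar\psi^I_c,\psi^d_J\}=\delta^I_J\,\delta^d_c~,\qquad I,J=1,\dots,\cN~.
\ee
Let $\cZ^c_A=(Z,\psi)$, and let $\cW_c^A=(W,\bar\psi)$ be the conjugate
oscillators. The generators of ${\rm gl}(4|\cN)$ are
\be
G_A{}^B=\cZ^c_A\cW_c^B+(-1)^A\delta_A^B~.
\ee
They commute with the colour algebra gl(2). Signs due to reordering odd
quantities will play no role and are suppressed.

Three generic points can be brought to the standard position in which $x_i$ is
the twistor plane $\ell_i\ot{\mathbb C}^2$, with
\be
\ell_1+\ell_2+\ell_3=0~,\qquad\langle\ell_i,\ell_{i+1}\rangle=1~.
\ee
Labels of points are taken mod 3. To $x_i$ we attach the Fock space $\cF_i$
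whose vacuum is annihilated by $Z(\ell_i)$, $W(\ell_i)$ and $\bar\psi$. It
consists of polynomials in $a=Z(\ell_{i+1})$, $b=W(\ell_{i+1})$ and $\psi$, and
\be
W(\ell_i)=\pa_a~,\quad Z(\ell_i)=\pa_b~,\quad
Z(\ell_{i-1})=-a-\pa_b~,\quad W(\ell_{i-1})=-b-\pa_a~.
\label{osc}
\ee
One may equally use $Z(\ell_{i-1})$ and $W(\ell_{i-1})$ as creation operators.

The bilinears $Z(\ell_i)W(\ell_i)$, $\psi W(\ell_i)$ and $Z(\ell_i)\bar\psi$
are the special conformal and $S$-supersymmetry generators at $x_i$. At the
other two points they act as translations and Poincar\'e supersymmetries, in
the frame where $x_i=\infty$. A state with $n_B$ bosonic quanta has dimension
$2+n_B/2$ and at most $n_B$ spinor indices.

The quanta $a^c$ and $\psi^c$ carry charge $+1$ of colour $c$, and $b_c$
carries charge $-1$. The pair of charges is the colour weight. The colour
lowering operator is
\be
E=a^2\cdot\frac{\pa}{\pa a^1}-b_1\cdot\frac{\pa}{\pa b_2}
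+\psi^2\cdot\frac{\pa}{\pa\psi^1}~.
\ee

\subsection{Twist-two multiplets}

We use Howe duality in the following form \cite{CLZ} (see \cite{GMZ} for the
physical interpretation). For all integers $p\geq q$, the colour
highest-weight vectors of weight $(p,q)$ form a non-zero irreducible unitary
${\rm gl}(4|\cN)$ multiplet $V_{p,q}$, and the Fock space is the direct sum of
the spaces $E^kV_{p,q}$ with $0\leq k\leq p-q$.

We call $V_{p,q}$ a {\it twist-two multiplet} if
\be
p\geq0~,\qquad q\leq\cN~.
\label{class}
\ee
With $x^+=\max(x,0)$, $m=(p-\cN)^+$ and $n=(-q)^+$, it has the superprimary
\be
v(u,\bar u)=(u\cdot a^1)^m(\bar u\cdot b_2)^n\;
\psi^1_1\cdots\psi^1_{\min(p,\cN)}\;\psi^2_1\cdots\psi^2_{q^+}\,|0\rangle
\label{primary}
\ee
of Lorentz type $(m/2,n/2)$ and dimension $2+(m+n)/2$.

For $1\leq\cN\leq4$ the conserved current multiplets listed in \cite{CDI},
free fields excluded, are those with $p\geq1$ and $q\leq\cN-1$ (for $\cN=4$,
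with vanishing central charge, $p+q=4$). The supercurrent
$J_{\alpha(m)\ad(n)}$, an SU$(\cN)$ singlet, is $V_{\cN+m,-n}$. For $\cN=2$ one
has $\cJ=V_{2,0}$ and $\cL=V_{1,1}$, and the isospinor current multiplets are
$V_{2+m,1}$ and $V_{1,-n}$. The stress tensor multiplets for $\cN=3$ and
$\cN=4$ are $V_{2,1}$ and $V_{2,2}$. The boundary cases $q=\cN$ and $p=0$ are
chiral and antichiral.

The values of a three-point function on all descendants at the standard points
define an ${\rm sl}(4|\cN)$-invariant linear functional $\Phi$ on
$V_{p_1,q_1}\ot V_{p_2,q_2}\ot V_{p_3,q_3}$. Conversely, $\Phi$ determines the
function by covariance. We call $\Phi$ a {\it correlator}. Conservation is
built in, since the multiplets are irreducible. In comparing with superspace we
use the standard fact that the null states of a current multiplet are generated
by its conservation equations \cite{DO,CDI}. The three operators are regarded
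as distinct until sect.~3.3, and contact terms are ignored.

It is convenient to extend $\Phi$ to $\cF_1\ot\cF_2\ot\cF_3$ by requiring that
at each point it vanish on the image of $E$ and on all colour weights other
than $(p_i,q_i)$.

\subsection{Triangle structures}

A single colour describes free massless multiplets, one for each value of its
charge. Their two-point function pairs colour 1 at $x_i$ with colour 2 at
$x_{i+1}$. It is the functional $\omega$ defined by
\be
\omega\circ(\cZ^1_i-\cZ^2_{i+1})=0~,\qquad
\omega\circ(\cW_{i,1}+\cW_{i+1,2})=0~.
\label{omega}
\ee
By (\ref{osc}), its bosonic part is given by Wick's theorem with the non-zero
contractions
\be
\langle a^1_i\,b_{i+1,2}\rangle=1~,\qquad
\langle a^2_{i+1}\,b_{i,1}\rangle=\langle a^2_{i+1}\,b_{i+1,2}\rangle=-1~,
\label{wick}
\ee
each diagonal in the spinor indices. For each $I$, its fermionic part equals 1
if exactly one of $\psi^1_{i,I}$ and $\psi^2_{i+1,I}$ is present, and vanishes
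otherwise. The sum of the generators $G_A{}^B$ for the two colours involved is
a combination of the operators in (\ref{omega}) times oscillators on their
right. Hence $\omega$ is ${\rm gl}(4|\cN)$-invariant. In particular, it pairs
charges which add up to $\cN$.

Let $\Omega$ be the product of the three functionals $\omega$. The
{\it triangles} are the correlators
\be
T_k(v_1\ot v_2\ot v_3)=\Omega\big(E^{k_1}v_1\ot E^{k_2}v_2\ot E^{k_3}v_3\big)~,
\ee
where the integers $k_i$ satisfy
\be
0\leq k_i\leq p_i-q_i~,\qquad k_{i+1}-k_i=\cN-p_i-q_{i+1}~.
\label{k}
\ee
Thus $T_k$ is the free-field diagram in which the multiplet of charge $p_i-k_i$
runs from $x_i$ to $x_{i+1}$. The two-point function of an irreducible
multiplet is unique up to a factor. Therefore the set of triangles is
independent, up to normalisation, of how the points are numbered.

\section{Correlators of twist-two multiplets}

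\subsection{General three-point functions}

\begin{theorem}
Let $\cN\geq1$. A correlator of three twist-two multiplets vanishes unless
\be
\sum_{i=1}^3(p_i+q_i)=3\cN~.
\label{rule}
\ee
If (\ref{rule}) holds, the triangles $T_k$ form a basis of the correlators, and
their number is
\be
\nu=\max\Big\{0,\;1+\min_{i\neq j}\big(p_i-q_i,\;p_i+p_j-\cN,\;
\cN-q_i-q_j\big)\Big\}~.
\label{nu}
\ee
\end{theorem}

The proof is given in sect.~4. To obtain (\ref{nu}) from (\ref{k}), note that
(\ref{rule}) is the consistency condition for the three equations in (\ref{k}),
which leave one free integer. The inequalities confine it to three intervals.
The nine differences between an upper and a lower end point are the quantities
in (\ref{nu}).

For three supercurrents $J_{\alpha(m_i)\ad(n_i)}$ the selection rule is
$\sum m_i=\sum n_i$, and
\be
\nu=\cN+\nu_0~,\qquad
\nu_0=1+\min_{i\neq j}\big(m_i+n_i,\;m_i+m_j,\;n_i+n_j\big)~.
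\label{nusc}
\ee
If $m_i=n_i=s_i$, this is $2\min(s_i)+\cN+1$. The case $\cN=1$ is the
conjecture of \cite{BHS}.

\subsection{Supercurrents in Minkowski superspace}

We now give the structures (\ref{nusc}) as superfields. We follow the
conventions of \cite{KT} and take $\cN\neq4$, where that formalism applies
directly. Contract the indices of the supercurrent with commuting spinors
$u,\bar u$. The conservation equations are
\be
\varepsilon^{\alpha\beta}D^I_\alpha\frac{\pa}{\pa u^\beta}J=0~,\qquad
\varepsilon^{\alpha\beta}D^I_\alpha D^J_\beta\,J=0
\label{cons}
\ee
and their dotted counterparts.

Let $\tilde x_{\bar ij}=(x_{\bar ij}^{\ad\alpha})$ be the supersymmetric
interval which is antichiral in $z_i$ and chiral in $z_j$. Form the $6\times6$
matrix
\be
\XX(\tau)=\begin{pmatrix}
0&\tilde x_{\bar12}&\tilde x_{\bar13}\\
\tau\,\tilde x_{\bar21}&0&\tilde x_{\bar23}\\
\tilde x_{\bar31}&\tilde x_{\bar32}&0\end{pmatrix}.
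\ee
With the row $U=(u_1,u_2,u_3)$ and the column
$\bar U=(\bar u_1,\bar u_2,\bar u_3)$, define
\be
\cG(\tau)=\frac{(1-\tau)^{\cN+2}}{\det\XX(\tau)}\,
\exp\Big\{(1-\tau)\,U\,\XX(\tau)^{-1}\bar U\Big\}~.
\label{G}
\ee

\begin{theorem}
Let $\sum m_i=\sum n_i$, and set
\be
r_-=\max(0,\,m_3-n_2,\,n_3-m_1)~,\qquad
r_+=\min(m_3+n_3,\,m_2+m_3,\,n_1+n_3)~.
\label{r}
\ee
The part of $\cG(\tau)$ of degree $m_i$ in $u_i$ and $n_i$ in $\bar u_i$ is a
polynomial $\sum_{r=r_-}^{r_++\cN}\tau^r\cG_r$. Its coefficients $\cG_r$ form a
basis of the three-point functions of the supercurrents
$J_{\alpha(m_i)\ad(n_i)}$. The correlators which vanish at
$\theta_i=\bar\theta_i=0$ form a subspace of dimension exactly $\cN$.
\end{theorem}

Let us check that (\ref{G}) solves the constraints. Under a superconformal
transformation, $\tilde x_{\bar ij}$ is multiplied by a local Lorentz and scale
transformation at $z_i$ on the left, and by one at $z_j$ on the right
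\cite{Park,KT}. So $\XX$ is multiplied by block-diagonal matrices independent
of $\tau$. Hence each $\cG_r$ is a correlator of SU$(\cN)$-singlet primary
superfields with weights $(1+m_i/2,\,1+n_i/2)$, as required.

For conservation, consider $g=\exp(U\XX^{-1}\bar U)/\det\XX$. Direct
differentiation gives
\be
\frac{\pa g}{\pa\XX^{AB}}=-\frac{\pa^2g}{\pa\bar U^A\,\pa U^B}~.
\label{heat}
\ee
The derivative $D^I_{j\alpha}$ at $z_j$ acts only on the $j$th block column of
$\XX$, and
$D^I_{j\alpha}x_{\bar ij}^{\dot\beta\beta}\propto
\delta_\alpha^\beta\,\bar\theta_{ji}^{\dot\beta I}$. Therefore
\be
D^I_{j\alpha}\,g=\frac{\pa}{\pa u_j^\alpha}\,\Xi^I_j\,g~,
\ee
where $\Xi^I_j$ is a linear combination of the operators
$\bar\theta^I_{ji}\cdot\pa/\pa\bar u_i$ and anticommutes with $D_j$. Both
equations (\ref{cons}) now follow from
$\varepsilon^{\alpha\beta}\pa_{u^\alpha}\pa_{u^\beta}=0$. The dotted equations
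follow in the same way.

In App.~B we show that the stated $\cN+\nu_0$ coefficients are the only ones,
that they are linearly independent, and that their values at
$\theta_i=\bar\theta_i=0$ span a space of dimension $\nu_0$. Theorem~2 then
follows from Theorem~1. Since $\nu_0$ is the number of non-supersymmetric
structures, every conserved correlator of the lowest components with
$\sum m_i=\sum n_i$ has a supersymmetric completion.

\subsection{Permutations and parity}

Interchanging the points 1 and 2 replaces $\XX(\tau)$, after reordering the
blocks, by
\be
{\rm diag}(\tau,\tau,1)\;\XX(1/\tau)\;{\rm diag}(1,1,1/\tau)~.
\ee
Substituting in (\ref{G}), we find for equal spins at these two points
\be
\cG_r\;\longrightarrow\;(-1)^{\cN+m_1+m_2+m_3}\;\cG_{\cN+m_3+n_3-r}~.
\label{swap}
\ee
Let $m_i=n_i=s_i$ and $s=\min(s_i)$, and suppose that the first two operators
coincide. The number of structures left is then
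\be
\begin{cases}
s+(\cN+1)/2~,&\cN\ \text{odd}~,\\
s+\cN/2+1~,&\cN\ \text{even},\ s_3\ \text{even}~,\\
s+\cN/2~,&\cN\ \text{even},\ s_3\ \text{odd}~.
\end{cases}
\label{sym}
\ee
A cyclic permutation moves $\tau$ to another block. For equal spins it
multiplies the polynomial by a power of $\tau$, which is trivial because the
range of $r$ is fixed. So (\ref{sym}) also holds for three identical operators.

Parity exchanges $u$ with $\bar u$ and $x_{\bar ij}$ with $x_{\bar ji}$. It
thus moves $\tau$ to the block $(1,2)$, just as the transposition does, and for
$m_i=n_i$ it reverses the order of the basis. For odd $\cN$, half of the
structures are therefore parity-even and half are parity-odd, as found for low
spins in \cite{BHS}.

\subsection{Examples}

Take $\cN=2$ and $m_i=n_i=0$. In terms of the three-point variables
$\bX\equiv\bX_3$ and $\bar\bX\equiv\bar\bX_3$ of \cite{KT}, eq.~(\ref{H})
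below gives, with the standard prefactor removed,
\be
H(\tau)=(1-\tau)\Big(\frac1{\bX^2}-\frac{\tau}{\bar\bX^2}\Big)+\tau\,h~,\qquad
h=\frac12\Big((\bX-\bar\bX)\cdot\frac{\pa}{\pa\bX}\Big)^2\frac1{\bX^2}~.
\ee
The symmetric combinations are $1/\bX^2+1/\bar\bX^2$ and the nilpotent
structure $h$. These are the two structures of \cite{KT}.

The other results of \cite{KT} follow from the triangles. For $\cN=2$ and
$p\geq1\geq q$, the multiplet $V_{p,q}$ contains the isotriplet
$(y\cdot\psi^1)(y\cdot\psi^2)\,V^{\cN=0}_{p-1,q-1}$. On these components $T_k$
is the $\cN=0$ triangle with the same $k$, multiplied by $y_{12}y_{23}y_{31}$,
where $y_{ij}=\varepsilon_{IJ}y_i^Iy_j^J$. Any correlator containing $\cL$ has
at most one structure, by (\ref{nu}). If the other two operators have equal
integer spin, the $\cN=0$ factor is symmetric in them by (\ref{swap}), while
$y_{12}y_{23}y_{31}$ is antisymmetric. This explains the antisymmetric flavour
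tensor in $\langle\cL\cL\cL\rangle$. It also gives
$\langle J_{\alpha(s)\ad(s)}J_{\beta(s)\dot\beta(s)}\cL\rangle=0$ for two
identical supercurrents of any spin $s$.

For $\cN=1$, eq.~(\ref{sym}) gives two structures for three stress tensor
multiplets, as in \cite{Osborn}. For the spinor currents $S_{\alpha(k)}$,
eq.~(\ref{nusc}) gives two structures in $\langle S\bar SL\rangle$ and three in
$\langle S\bar SJ_{\alpha\ad}\rangle$, which for $k=1$ agrees with \cite{BHK1}.
In $\langle\bar S_{(k)}\bar S_{(l)}S_{(k+l)}\rangle$ we find two structures for
distinct operators. One remains if the barred operators coincide, and one is
the number quoted in \cite{BHK2}.

For three $\cN=3$ stress tensor multiplets $V_{2,1}$ there are two triangles,
and a transposition interchanges them. A single structure survives, in accord
with the relation $a=c$ \cite{AE}.

\section{Reduction from $\cN$ to $\cN-1$ supersymmetries}

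In this section we prove Theorem~1. We write $\psi^c\equiv\psi^c_\cN$ for the
last fermionic oscillator, and use primes for the spaces built without it, so
that
\be
\cF=\cF'\oplus\psi^1\cF'\oplus\psi^2\cF'\oplus\psi^1\psi^2\cF'~.
\ee
The first and last summands meet $V_{p,q}$ in $V'_{p,q}$ and
$\psi^1\psi^2V'_{p-1,q-1}$, respectively.

The algebra ${\rm gl}(4|\cN)$ is spanned by ${\rm sl}(4|\cN)$ and the operator
$\hat n-3$, where $\hat n$ counts the quanta $\psi^c$ at all three points.
Since $\hat n$ normalises ${\rm sl}(4|\cN)$, every correlator is a sum of
correlators supported on a single eigenvalue $n$. We may therefore assume
\be
\Phi\circ G=(3-n)\,{\rm str}(G)\,\Phi~,\qquad G\in{\rm gl}(4|\cN)~.
\label{semi}
\ee
Taking for $G$ the unit matrix gives
\be
\sum_i(p_i+q_i)-3\cN=(3-n)(4-\cN)~.
\label{central}
\ee
We shall also use the conjugation $Z\leftrightarrow W$,
$\psi\leftrightarrow\bar\psi$, combined with the exchange of the two colours.
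It sends $(p,q)$ to $(\cN-q,\cN-p)$ and $n$ to $6-n$, and it preserves
(\ref{class}).

\subsection{Two lemmas}

\begin{lemma}
Let $\Phi$ obey (\ref{semi}) on a product $V_1\ot V_2\ot V_3$ of irreducible
multiplets.

\noindent{\rm(a)} If $\Phi(v\ot V_2\ot V_3)=0$ for one non-zero $v\in V_1$,
then $\Phi=0$.

\noindent{\rm(b)} Suppose that a subalgebra of ${\rm sl}(4|\cN)$ generates
$V_1$ from a subspace $S_1$ and annihilates a non-zero subspace
$S_3\subset V_3$. If $\Phi(S_1\ot V_2\ot S_3)=0$, then $\Phi=0$.
\end{lemma}

\noindent{\it Proof.} The vectors $v$ as in (a) form a submodule, which proves
(a). In (b), invariance lets us move the generators from the first factor to
the second. Hence $\Phi(V_1\ot V_2\ot S_3)=0$, and (a) applies at the third
point. \qed

The generators $\psi^c\cW_c^A$ with $A\neq\cN$ raise $\hat n$ and annihilate
$\psi^1\psi^2\cF'$. They generate $V_{p,q}$ from $V'_{p,q}$, because the latter
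is stable under all generators which do not raise $\hat n$. By (b),
\be
\Phi\ \text{ is determined by its values on }\
\cF_1'\ot\cF_2\ot\psi^1\psi^2\cF_3'~.
\label{det}
\ee

The second lemma is where twist two enters. For a spinor $u$, choose
$\xi\neq0$ with $\xi\cdot u=0$, and set $\beta_c=\xi_\alpha W^\alpha_c(\ell_1)$.
These operators annihilate the state (\ref{primary}) at $x_1$, and they are
creation operators at $x_2$.

\begin{lemma}
Let $\varphi$ be an {\rm sl(4)}-invariant functional on
$\cF_1\ot\cF_2\ot\cF_3$, for any number of fermionic oscillators. Suppose that
at $x_2$ it is supported on one colour weight and vanishes on the image of $E$.
Let $v=v(u,\bar u)\in\cF_1$ be a state (\ref{primary}). If
\be
\varphi(v\ot\beta_1w_2\ot w_3)=0
\label{hyp}
\ee
for all $u,\bar u,w_2,w_3$, then $\varphi(v\ot w_2\ot w_3)=0$ for all
$u,\bar u,w_2,w_3$.
\end{lemma}

\noindent{\it Proof.} Put $x_1=\infty$, and use $Z(\ell_1),W(\ell_1)$ as
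creation operators at the other two points. Write
$\cF_2={\mathbb C}[\beta_1,\beta_2]\ot\hat\cF$, so that
$E=\hat E-\beta_1\pa/\pa\beta_2$. Let $(p,q)$ be the weight on which $\varphi$
is supported at $x_2$.

If $\beta_2^r\hat w$ has weight $(p,q)$, then $\hat w\in\hat\cF$ has weight
$(p,q+r)$. The space $\hat\cF$ is a sum of finite-dimensional colour
representations. For $r>p-q$, therefore, $\hat w$ lies in the image of
$\hat E$, and $\beta_2^r\hat w\in E\cF_2+\beta_1\cF_2$. Together with
(\ref{hyp}), this shows that $\varphi(v\ot\,\cdot\,\ot w_3)$ vanishes on
$\beta_1\cF_2+\beta_2^r\cF_2$ for large $r$.

The translation $P=Z^c_\alpha(\ell_1)\beta_c$, for fixed $\alpha$, is along a
non-zero null vector $\eta$, and $P^r$ maps $\cF_2$ into that subspace. Hence
the function
\be
K(x)=\langle v(\infty)\,w_2(x)\,w_3(0)\rangle
\ee
defined by $\varphi$ satisfies $(\eta\cdot\pa)^rK=0$.

Let $w_2,w_3$ have $N_2,N_3$ bosonic quanta. By Lorentz and scale covariance,
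$K$ is homogeneous of degree $d$, where
\be
2d=m+n-N_2-N_3-4
\label{deg}
\ee
and $m,n$ are as in (\ref{primary}). Moreover, if $K\neq0$ then
$K=(x^2)^{-\gamma}k(x)$ with $k$ a polynomial not divisible by $x^2$. The most
singular term of $(\eta\cdot\pa)^rK$ is
\be
\gamma(\gamma+1)\cdots(\gamma+r-1)\,(-2\,\eta\cdot x)^r\,(x^2)^{-\gamma-r}k(x)~.
\ee
The irreducible polynomial $x^2$ divides neither $\eta\cdot x$ nor $k$. So
$\gamma$ is a non-positive integer, and $K$ is a polynomial in $x$ for every
$u,\bar u$.

The $m+n$ symmetrised spinor indices of $v$ must then be supplied by $w_2$,
$w_3$ and $d$ factors of $x$. This requires $m+n\leq N_2+N_3+2d$, which
contradicts (\ref{deg}). Thus $K=0$. \qed

We shall apply the lemma with $\cN-1$ fermionic oscillators. Suppose that
$q_1\leq\cN-1$. Then $V'_{p_1,q_1}$ is a twist-two multiplet, and we let $v$ be
its state (\ref{primary}). The supercharge $Q=\psi^1\beta_1+\psi^2\beta_2$
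annihilates both $v$ and $\psi^1\psi^2\cF_3'$. Hence
\be
\Phi\big(v\ot Qw\ot\psi^1\psi^2w_3\big)=0~,\qquad w\in\cF_2~,\quad w_3\in\cF_3'~.
\label{ward}
\ee

\subsection{The selection rule}

By (\ref{det}), $\Phi=0$ unless $n=2,3$ or $4$. Suppose that $n=4$. Then
$\sum(p_i+q_i)=4\cN-4<6\cN$ by (\ref{central}), so the $q_i$ are not all equal
to $\cN$. Number the points so that $q_1\leq\cN-1$. By (\ref{det}), $\Phi$ is
determined by
\be
\varphi(w_1\ot w_2\ot w_3)=
\Phi\big(w_1\ot\psi^1\psi^2w_2\ot\psi^1\psi^2w_3\big)~,\qquad w_i\in\cF_i'~.
\ee
This functional vanishes on the image of $E$, because $E$ annihilates
$\psi^1\psi^2$. Eq.~(\ref{ward}) with $w=\psi^2w_2$ is the hypothesis
(\ref{hyp}). Lemma~2 and Lemma~1(a) give $\varphi=0$. The case $n=2$ is
excluded by conjugation.

We conclude that $n=3$. Every correlator is thus
${\rm gl}(4|\cN)$-invariant, and (\ref{central}) becomes the selection rule
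(\ref{rule}).

\subsection{The reduction map}

Let $n=3$ and $q_1\leq\cN-1$. By (\ref{det}), $\Phi$ is determined by the two
${\rm gl}(4|\cN-1)$-invariant functionals
\be
\Phi^c(w_1\ot w_2\ot w_3)=\Phi\big(w_1\ot\psi^cw_2\ot\psi^1\psi^2w_3\big)~,
\qquad c=1,2~.
\ee
At the second point we have
\be
E(\psi^2w)=\psi^2Ew~,\qquad E(\psi^1w)=\psi^1Ew+\psi^2w~.
\label{E}
\ee
The first identity shows that $\Phi^2$ is a correlator with $\cN-1$
supersymmetries and labels
\be
(p_1,q_1)~,\qquad(p_2,q_2-1)~,\qquad(p_3-1,q_3-1)~.
\label{labels}
\ee

\begin{lemma}
The map $\Phi\mapsto\Phi^2$ is injective. It sends $T_k$ to a non-zero multiple
of the triangle $T'_k$ for the labels (\ref{labels}).
\end{lemma}

\noindent{\it Proof.} Let $\Phi^2=0$. The second identity in (\ref{E}) shows
that $\Phi^1$ then vanishes on the image of $E$. Eq.~(\ref{ward}) with
$w\in\cF_2'$ gives $\Phi^1(v\ot\beta_1w\ot w_3)=0$. By Lemma~2 and Lemma~1(a),
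$\Phi^1=0$, and hence $\Phi=0$.

For the second statement, let $w\in V'_{p_2,q_2-1}$ and $e=p_2-q_2+1$. The
vector $\psi^2w-\psi^1Ew/e$ is of highest colour weight, so it lies in
$V_{p_2,q_2}$. Modulo the image of $E$ it equals $(1+1/e)\,\psi^2w$. Applying
$E^{k_2}$ to it gives
\be
(1-k_2/e)\,\psi^2E^{k_2}w-\psi^1E^{k_2+1}w/e~.
\ee
There is no $\psi$ at the first point, while both are present at the third. So
$\Omega$ selects the term with $\psi^2$, and its coefficient is non-zero
because $k_2<e$. \qed

\subsection{Induction on $\cN$}

We show that, when (\ref{rule}) holds, the triangles form a basis of the
${\rm gl}(4|\cN)$-invariant correlators of twist-two multiplets. For $\cN=0$
this is proved in App.~A. Let $\cN\geq1$.

Suppose first that two of the multiplets have $q=\cN$. Then $\nu=0$ by
(\ref{nu}). Apply Lemma~1(b) with the special conformal and $S$-supersymmetry
generators at one of these two points. It shows that $\Phi$ is determined by
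its values with superprimaries at both. By (\ref{primary}), each of these
contains $\psi^1\psi^2$, which is incompatible with $n=3$. So $\Phi=0$. The
case of two multiplets with $p=0$ follows by conjugation.

In all other cases we can number the points so that only the first may have
$q=\cN$ and only the third may have $p=0$. This is possible because no
multiplet has both properties. In each of the cyclic orders $(2,3,1)$ and
$(3,1,2)$, the first multiplet then has $q\leq\cN-1$ and the last has $p\geq1$.
Lemma~3 therefore applies in both orders, and in both the labels (\ref{labels})
are again of twist two.

Now compare the conditions (\ref{k}) before and after the reduction. The
equations are unchanged. The only change in the inequalities is that the upper
bound at the middle point grows by one. This can enlarge the intersection of
the three intervals only if that upper bound is strictly the smallest of the
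three, which holds for at most one point. Our two orders have different middle
points, so one of them leaves the set of allowed $k$ unchanged.

For this order, $\Phi\mapsto\Phi^2$ is an injection into a space which, by the
induction hypothesis, has the basis $T'_k$. It maps the $T_k$ to non-zero
multiples of all these basis vectors. Hence the $T_k$ form a basis, and
Theorem~1 is proved.

\section{Discussion}

With at least one supersymmetry, the three-point functions of conserved current
multiplets in four dimensions are linear combinations of free-field diagrams.
Here the free fields are allowed to have any helicity. For supercurrents, each
supersymmetry adds exactly one nilpotent structure to those of the lowest
components.

The restriction to twist two cannot simply be dropped. For $\cN=0$, the labels
$(2,2)$, $(-2,-2)$ and $(1,-1)$ describe two scalars of dimension four and a
vector current. Their correlator exists, but (\ref{k}) has no solution. A
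classification with one arbitrary multiplet, as needed for the operator product
expansion, therefore requires further structures.

We have not analysed contact terms, which would relate the coefficients of the
triangles to two-point functions and anomalies. Nor have we treated
non-supersymmetric correlators with $\sum m_i\neq\sum n_i$, to which the
argument of sect.~4.2 does not apply.

\appendix

\section{The case $\cN=0$}

Here $(p_i,q_i)=(m_i,-n_i)$ with $m_i,n_i\geq0$ and $\sum m_i=\sum n_i$. We
show that the triangles form a basis of the gl(4)-invariant correlators. The
resulting count and the basis (\ref{T0}) are those of \cite{HP}. The proof
below, which uses a conformal frame in the spirit of \cite{KS}, is independent
of that work.

Consider the $3\times3$ matrices $e_{ij}$ of non-negative integers with row
sums $m_i$ and column sums $n_j$. Their {\it flux} is
$f_i=e_{i,i+1}-e_{i+1,i}$, and it obeys $f_i-f_{i-1}=m_i-n_i$. For a given
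flux, remove the minimal off-diagonal entries needed to produce it. What
remains is a symmetric matrix with row sums
\be
C_i=m_i-(f_i)^+-(-f_{i-1})^+~.
\ee
So the flux occurs if and only if all $C_i\geq0$, that is
$-n_i\leq f_i\leq m_i$. With $k_i=m_i-f_i$ these are the conditions (\ref{k}).
Thus fluxes and triangles are in one-to-one correspondence.

\subsection{Independence of the triangles}

The operator $\exp(t_iE)$ replaces $a^1$ by $a^1+t_ia^2$ and $b_2$ by
$b_2-t_ib_1$. Apply it to the primary (\ref{primary}) at each point, divided by
$m_i!\,n_i!$, and use (\ref{wick}). With $\mu_{ij}=u_i\cdot\bar u_j$, the value
of $\Omega$ is
\be
\sum_e\prod_{i,j}\frac{(g_{ij}\mu_{ij})^{e_{ij}}}{e_{ij}!}~,\qquad
g_{i,i+1}=1~,\quad g_{i+1,i}=t_it_{i+1}~,\quad g_{ii}=-t_i~.
\ee
The power of $t_i$ in each term is $m_i-f_i=k_i$. The parity of $\sum e_{ii}$
depends only on the flux. Therefore, up to a non-zero factor,
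\be
T_k=\sum_{e\ {\rm of\ flux}\ f}\;\prod_{i,j}\frac{\mu_{ij}^{e_{ij}}}{e_{ij}!}~.
\label{T0}
\ee

The matrix $\mu$ can be any matrix with zero determinant. Choose
\be
\mu_{12}=\epsilon~,\qquad\mu_{21}=\epsilon'~,\qquad
\mu_{33}=\frac{2-\epsilon-\epsilon'}{1-\epsilon\epsilon'}~,
\ee
with all other entries equal to 1. Then $T_k$ equals $\epsilon^{f_1}$ for
$f_1\geq0$, or $(\epsilon')^{-f_1}$ for $f_1<0$, times a function which is
regular and positive at $\epsilon=\epsilon'=0$. In a linear relation among the
$T_k$, setting $\epsilon'=0$ shows that all coefficients with $f_1\geq0$
vanish. Setting $\epsilon=0$ then shows that the others vanish.

\subsection{Completeness}

The primaries at $x_i$ are polynomials in $A_i=a^1_i$ and $B_i=b_{i,2}$.
Consider the generator
$X^\alpha_\beta=\frac12\{Z^c_\beta(\ell_3),W^\alpha_c(\ell_2)\}$, summed over
the three points. By (\ref{osc}), it equals $-P^\alpha_\beta$ plus terms which
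create no quanta, where $P^\alpha_\beta=a^c_\beta b_c^\alpha$ is the
translation at $x_1$. Using it and its cyclic images, we see that $\Phi$ is
determined by its values on products of primaries.

The stabiliser of the three points contains gl(2) acting on the index $\alpha$.
So it suffices to know $\Phi$ on gl(2) invariants. By the first fundamental
theorem of invariant theory, these are polynomials in $M_{ij}=A_i\cdot B_j$. We
regard $\Phi$ as a functional on polynomials in nine variables $M_{ij}$ which
vanishes on multiples of
\be
F=\det M=d_1d_2d_3-d_1y_1-d_2y_2-d_3y_3+w~.
\ee
Here $d_i=M_{ii}$, $y_1=M_{23}M_{32}$ and cyclically, and
$w=M_{12}M_{23}M_{31}+M_{13}M_{32}M_{21}$.

On products of primaries the generator acts as
\be
X^\alpha_\beta=-P^\alpha_\beta-B_1^\alpha\frac{\pa}{\pa B_1^\beta}
-\delta^\alpha_\beta+A_{2\beta}\frac{\pa}{\pa A_{2\alpha}}
-B_3^\alpha\frac{\pa}{\pa B_3^\beta}~.
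\ee
Apply it to $(M_{11}\delta_\alpha^\beta-A_{1\alpha}B_1^\beta)R(M)$, where $R$
is any polynomial. The first term gives zero identically, which expresses
conservation at $x_1$. The second and third give $M_{11}R$ and $-M_{11}R$. The
last two give
\be
\sum_j(M_{11}M_{2j}-M_{21}M_{1j})\frac{\pa R}{\pa M_{2j}}
-\sum_j(M_{11}M_{j3}-M_{13}M_{j1})\frac{\pa R}{\pa M_{j3}}~,
\ee
in which the derivatives with respect to $M_{23}$ cancel. Writing
$\pa_i=\pa/\pa d_i$ and using cyclic symmetry, we conclude that $\Phi$ vanishes
on
\be
\{R\}_{ij}\equiv\pa_jF\,\pa_iR-\pa_iF\,\pa_jR~.
\ee

We now use these relations to lower the degree in the $d_i$. Each of them may
be multiplied by any monomial in the off-diagonal entries.

\noindent(i) A monomial containing all three $d_i$ is reduced by $F$.

\noindent(ii) A monomial containing exactly two of them is reduced by
\be
\{d_1^ad_2^b\}_{23}=b\,d_1^{a+1}d_2^b-b\,y_3\,d_1^ad_2^{b-1}~,\qquad
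a\geq0~,\quad b\geq1~,
\ee
or by a permutation of this relation.

\noindent(iii) Since $\{d_2d_3\}_{23}=d_2y_2-d_3y_3$, all three products
$d_iy_i$ are equivalent.

\noindent(iv) For $a\geq2$ the monomial $d_1^ay_1$, and likewise $d_i^ay_i$, is
reduced by (ii) and the identity
\be
\{d_1^ad_3\}_{13}-(a-1)\,d_1^{a-1}F
=a\,d_1^ay_1+d_1^{a-1}\big[(a-1)\,d_2y_2-d_3y_3-(a-1)\,w\big]~.
\ee

A monomial of given flux is a fixed factor times
$\prod_id_i^{\,\alpha_i}y_i^{\,l_i}$, where $C_1=\alpha_1+l_2+l_3$ and
cyclically. Put
\be
\kappa_1=C_1-C_2-C_3=\alpha_1-\alpha_2-\alpha_3-2l_1
\ee
and cyclically. At most one $\kappa_i$ is positive, since
$\kappa_1+\kappa_2=-2C_3$. By (i)--(iv), $\Phi$ is determined by its values on
monomials of three types:
\begin{itemize}
\item All $\alpha_i=0$. Then all $\kappa_i$ are even and non-positive.
\item Exactly one $\alpha_i$ is non-zero, and $l_i=0$. Then
$\kappa_i=\alpha_i>0$.
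\item $(\alpha_1,\alpha_2,\alpha_3)=(1,0,0)$ and $l_1\geq1$. Then all
$\kappa_i$ are odd and negative.
\end{itemize}
The $\kappa_i$ depend only on the flux. They determine the type, and within
each type they determine the exponents. So there is at most one such monomial
for each flux. The dimension of the space of correlators is therefore at most
the number of triangles, and the triangles form a basis.

\section{Independence of the superspace structures}

The three-point variables of \cite{Park,KT} are
\be
\bX=\tilde x_{\bar13}^{-1}\,\tilde x_{\bar12}\,\tilde x_{\bar32}^{-1}~,\qquad
\bar\bX=-\tilde x_{\bar23}^{-1}\,\tilde x_{\bar21}\,\tilde x_{\bar31}^{-1}~,
\qquad(\bX-\bar\bX)_{\alpha\ad}=4{\rm i}\,\Theta^I_\alpha\bar\Theta_{\ad I}~,
\ee
and $\bX,\Theta,\bar\Theta$ are functionally independent. In terms of them,
\be
\XX={\rm diag}(\tilde x_{\bar13},\tilde x_{\bar23},1)
\begin{pmatrix}0&\bX&1\\-\tau\bar\bX&0&1\\1&1&0\end{pmatrix}
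{\rm diag}(\tilde x_{\bar31},\tilde x_{\bar32},1)~.
\ee
The middle matrix has determinant $\det(\bX-\tau\bar\bX)$, and it is inverted
by elimination. Set $\rho_i=u_i\tilde x_{\bar3i}^{-1}$ and
$\sigma_i=\tilde x_{\bar i3}^{-1}\bar u_i$ for $i=1,2$, and $\rho_3=u_3$,
$\sigma_3=\bar u_3$. Up to an overall sign we obtain
$\cG=H/(x_{\bar13}^2x_{\bar31}^2x_{\bar23}^2x_{\bar32}^2)$, with
\be
H=\frac{(1-\tau)^\cN}{\bX_\tau^2}\,
\exp\Big\{R\,\bX_\tau^{-1}\Sigma
+(1-\tau)(\rho_2\sigma_3+\rho_3\sigma_1-\rho_3\bX\sigma_3)\Big\}~,
\label{H}
\ee
where
\be
\bX_\tau=\frac{\bX-\tau\bar\bX}{1-\tau}~,\qquad
R=\rho_2-\rho_1-\rho_3\bX~,\qquad\Sigma=\sigma_1-\sigma_2-\bX\sigma_3~.
\ee

Let $H_0(\tau)$ be the value of $H/(1-\tau)^\cN$ at $\Theta=\bar\Theta=0$. We
expand in $\bX_\tau-\bX=\tau(\bX-\bar\bX)/(1-\tau)$, using the $2\times2$
version of (\ref{heat}). The spinors $\rho_1$ and $\sigma_2$ occur only in $R$
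and $\Sigma$, so
\be
H=\prod_{I=1}^\cN\big(1-\tau+\tau\cD_I\big)\,H_0(\tau)~,\qquad
\cD_I=-4{\rm i}\,\Big(\Theta^I\!\cdot\frac{\pa}{\pa\sigma_2}\Big)
\Big(\bar\Theta_I\!\cdot\frac{\pa}{\pa\rho_1}\Big)~.
\label{prod}
\ee
There is no sum over $I$ in $\cD_I$, and we have used $\cD_I^2=0$.

Define $\mu_{ij}=\hat\rho_i\bX^{-1}\hat\sigma_j$, where
$\hat\rho=(\rho_1,\rho_2,\rho_3\bX)$ and
$\hat\sigma=(\sigma_1,\sigma_2,\bX\sigma_3)$. This is a generic matrix of rank
two, and
\be
H_0=\frac1{\bX^2}\exp\sum_{i,j}g_{ij}\mu_{ij}~,\qquad
g=\begin{pmatrix}-1&1&1\\1&-1&-\tau\\-\tau&1&\tau\end{pmatrix}.
\ee
In the monomial with exponents $e_{ij}$ the power of $\tau$ is $r=m_3+f_2$, and
the sign depends only on the flux. So, for fixed spins, the coefficients of
$H_0$ are the linearly independent structures (\ref{T0}), up to sign and the
factor $1/\bX^2$. The conditions $-n_i\leq f_i\leq m_i$ become
$r_-\leq r\leq r_+$, with $r_\pm$ as in (\ref{r}). In particular
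$r_+-r_-+1=\nu_0$.

The term of order $(\Theta\bar\Theta)^k$ in (\ref{prod}) is
$\tau^k(1-\tau)^{\cN-k}\cD^kH_0/k!$, where $\cD=\sum_I\cD_I$ and
$0\leq k\leq\cN$. It involves the part of $H_0$ with $m_1$ and $n_2$ both
raised by $k$. This leaves $r_+$ unchanged and lowers $r_-$ by at most $k$.
Hence $H$ contains only powers $\tau^r$ with $r_-\leq r\leq r_++\cN$.

We also need that $\cD^kH_0(1)\neq0$ for $k\leq\cN$ and the given spins. To see
this, take $\bX$ to be the unit matrix and keep only the first component of
every spinor. Then $H_0(1)$ is proportional to
$\exp\{(\rho_2-\rho_1-\rho_3)(\sigma_1-\sigma_2-\sigma_3)\}$, in which every
monomial of equal degree in $\rho$ and $\sigma$ occurs. The Grassmann factor
$(\sum_I\Theta^I_1\bar\Theta_{\dot1I})^k$ is non-zero for $k\leq\cN$.

A linear relation among the $\cG_r$ is a functional $\lambda$, on the span of
$\tau^{r_-},\dots,\tau^{r_++\cN}$, such that $\lambda(H)=0$. The lowest
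component of $\lambda(H)$ vanishes if and only if
$\lambda\big((1-\tau)^\cN\tau^r\big)=0$ for $r_-\leq r\leq r_+$. These
functionals form the $\cN$-dimensional space
\be
\lambda=\sum_{j=0}^{\cN-1}c_j\,\frac{{\rm d}^j}{{\rm d}\tau^j}\bigg|_{\tau=1}~.
\ee
If $\lambda\neq0$, let $j$ be the largest index with $c_j\neq0$, and put
$k=\cN-j$. The term of order $(\Theta\bar\Theta)^k$ in $\lambda(H)$ is then a
non-zero multiple of $\cD^kH_0(1)$, so $\lambda(H)\neq0$. Thus the $\cG_r$ are
linearly independent, and the combinations with vanishing lowest component form
a space of dimension $\cN$. This completes the proof of Theorem~2.

\end{document}
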